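# Robust Proportional Representation in Committee Elections

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how many winners of a committee election can be replaced when one voter makes the smallest possible change to her ballot. For the standard proportional rules, the answer is known to be all of them. We ask whether proportionality itself forces such instability, and find that the answer depends on the ballot format. For approval ballots, we show that no deterministic rule satisfying justified representation can bound the number of replacements by a constant. For anonymous rules, this number must be linear in the committee size. For ranked ballots, we introduce a polynomial-time rule, PanelCover, that satisfies Droop proportionality for solid coalitions. Under this rule, swapping two adjacent candidates on a ballot replaces at most two winners whenever voters outnumber seats. A variant replaces at most three winners in every election.

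## 1 Introduction

In September 2013, Western Australia elected six senators by the single transferable vote (STV). One step of the count turned on a margin of 14 votes between two minor candidates, neither of whom was elected. A recount reversed that step, and two of the six seats changed hands. Since 1,370 ballot papers had gone missing between the counts, the election was declared void and held again (High Court of Australia, 2014).

In the worst case, much less suffices. Bredereck et al. (2021) define the *robustness level* of a multiwinner rule as the largest number of winners that can be replaced when a single voter swaps two adjacent candidates. Rules that pick the $k$ individually strongest candidates, such as $k$-Borda, have level $1$, but they are not proportional. STV and the Chamberlin–Courant rule have level $k$, so one swap can replace the entire committee. The same holds for the main proportional approval-based rules when one approval is added or removed (Faliszewski et al., 2022; 2026).

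There is a natural explanation, which Bredereck et al. give themselves. In a proportional committee, the case for one candidate depends on who else is elected, so one replacement may set off others. However, all of these results concern particular rules. They leave open the following question.

> *Is there a deterministic proportional rule whose robustness level is bounded by a constant, independent of the committee size?*

In this paper, we answer this question for both standard ballot formats. The answer is no for approval ballots and yes for ranked ballots.

### 1.1 Our Results

In Section 2, we recall the basic proportionality axiom for each format: *justified representation* (JR) for approval ballots, and *proportionality for solid coalitions* (PSC) for ranked ballots. We use PSC in its stronger, Droop form, which is the guarantee that STV is designed to provide.

In Section 3, we show that the instability of approval-based rules cannot be designed away. Every JR rule has robustness level $\Omega(\log^* k)$. Every anonymous JR rule has level at least $(k-4)/16$, which is tight up to the constant factor. The bound for anonymous rules remains linear if JR is relaxed by any constant factor.

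Finally, in Section 4, we propose a rule for ranked ballots, PanelCover. It satisfies PSC, is anonymous, and runs in polynomial time. On elections with more voters than seats, its robustness level is exactly $2$ for every $k\ge 2$. This is optimal among PSC rules that use only the seat entitlements of solid coalitions. A variant has level at most $3$ for any number of voters. Table 1 places these results next to the earlier ones.

| Ballots | Rule | Proportional | Robustness level |
|---|---|---|---|
| Approval | Approval voting | ✗ | $1$ (known) |
| Approval | PAV, sequential Phragmén | ✓ | $k$ (known) |
| Approval | Every JR rule | ✓ | $\Omega(\log^* k)$ (Theorem 3.3) |
| Approval | Every anonymous JR rule | ✓ | $\Theta(k)$ (Theorem 3.4) |
| Ranked | $k$-Borda | ✗ | $1$ (known) |
| Ranked | STV | ✓ | $k$ (known) |
| Ranked | PanelCover, more voters than seats | ✓ | $2$ (Theorem 4.4, Proposition 4.6) |
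| Ranked | Extended PanelCover | ✓ | at most $3$ (Theorem 4.8) |

*Table 1. Robustness levels for committees of size $k$.*

All proofs are given in the appendix.

### 1.2 Related Work

Bredereck et al. (2021) introduced robustness levels. Each established rule they examined has level $1$ or $k$, and they obtained intermediate levels only for hybrid rules that fill part of the committee with one method and the rest with another. Faliszewski et al. (2022; 2026) carried out the corresponding study for approval ballots. They found level $k$ for Thiele rules such as proportional approval voting (PAV), and for greedy rules such as sequential Phragmén. Our lower bounds apply to all rules satisfying an axiom, rather than to individual rules.

PSC is due to Dummett (1984), and its Droop form was advocated by Woodall (1994). Aziz and Lee (2022) characterized the committees that satisfy it. Building on this characterization, a recent paper on reconfiguration (arXiv:2612.13647) shows that any two PSC committees of one election are connected by single replacements that preserve PSC. Robustness asks for something different. We must fix one committee for every election in such a way that all pairs of neighboring elections receive similar committees.

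Kehne et al. (2025) study stability for randomized approval-based rules. They give a proportional rule whose selection probabilities react mildly to a change in one ballot. Dong and Peters (2025) update proportional committees as candidates arrive and leave, so that the new committee may depend on the previous one. Our rules use neither randomness nor history.

Our proofs draw on two classical sources. The lower bounds use the chromatic number of shift graphs (Erdős and Hajnal, 1968), which also underlies the lower bound of Linial (1992) for distributed coloring. Yoshida and Zhou (2021) used a related Ramsey argument to show that deterministic approximate matching has sensitivity $\Omega(\log^* n)$. The analysis of PanelCover uses the minimum-flow form of Dilworth's theorem (Dilworth, 1950; Ford and Fulkerson, 1962) and a cycle-decomposition argument from the sensitivity analysis of network flows (Granot and Veinott, 1985). We prove the versions that we need.

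## 2 Model and Axioms

Write $[t]=\{1,\dots,t\}$. An *election* consists of a set $C=[m]$ of candidates, $n\ge1$ voters with one ballot each, and a committee size $k\in[m]$. An *approval ballot* is a nonempty subset of $C$. A *ranked ballot* is a strict ranking of $C$. A *committee* is a set of $k$ candidates.

A *rule* maps each election to exactly one committee, so tie-breaking is part of the rule. A rule is *anonymous* if its outcome is unchanged when the voters are permuted. It satisfies a property of committees if its outcome always does.

### 2.1 Proportionality Axioms

We begin with approval ballots. The following axiom asks that no large group with a common candidate be left without any representative.

**Definition 2.1 (Justified representation).** Let $\alpha\ge1$. A committee $W$ satisfies *$\alpha$-JR* if every group of at least $\alpha n/k$ voters who approve a common candidate contains a voter who approves a member of $W$. For $\alpha=1$, this is *JR* (Aziz et al., 2017).

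JR is implied by proportional and extended justified representation and by core stability. Lower bounds for JR therefore apply to these axioms as well.

Next, we turn to ranked ballots. A nonempty set $X\subseteq C$ is a *prefix* of a ranking if it consists of the first $|X|$ candidates of that ranking. The *supporters* of $X$ are the voters whose ballots have $X$ as a prefix, and $s(X)$ is their number. The *demand* of $X$ is
$$
d(X)=\Big|\Big\{\ell\in\{1,2,\dots\} : s(X)>\tfrac{\ell n}{k+1}\Big\}\Big|.
$$

**Definition 2.2 (Proportionality for solid coalitions).** A committee $W$ satisfies *PSC* if $|W\cap X|\ge\min\{d(X),|X|\}$ for every nonempty $X\subseteq C$.

An *antichain* is a family of sets, none of which contains another. Although one voter supports many sets, the demands on an antichain never exceed the number of seats.

**Proposition 2.3.** *Every antichain $\mathcal A$ of nonempty subsets of $C$ satisfies $\sum_{X\in\mathcal A}d(X)\le k$.*

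### 2.2 Robustness

An *elementary change* alters one ballot. For an approval ballot, it adds or removes one candidate. For a ranked ballot, it swaps two adjacent candidates. For two sets $W,W'$ of equal size, let $\delta(W,W')=|W\setminus W'|$. This is half the size of their symmetric difference, so it is a metric.

**Definition 2.4 (Robustness level).** The *robustness level* of a rule $\phi$ for committee size $k$ is the maximum of $\delta(\phi(E),\phi(E'))$ over all elections $E,E'$ with committee size $k$ that differ by one elementary change.

For ranked ballots, this is the definition of Bredereck et al. (2021), applied to rules with a single outcome. If the level is $r$, then $t$ elementary changes replace at most $rt$ winners, whether they stem from errors or from tampering.

## 3 Approval Ballots: Instability Is Unavoidable

In this section, we construct elections in which candidates are arranged along two lines. JR forbids long stretches of losers, and there are too few seats to elect everyone. Winners and losers must therefore alternate frequently. We then show that a few elementary changes can force the rule to shift its whole pattern of winners by one position.

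### 3.1 Line Profiles

Fix integers $M>L\ge w\ge2$, and candidates $a_j,b_j$ for $j\in[M]$.

> **Line profile.** Let $J=\{j_1<\dots<j_L\}\subseteq[M]$. The profile $P(J)$ has two voters $x_j,y_j$ for each $j\in J$. For $i\in[L]$:
>
> - voter $x_{j_i}$ approves $\{a_{j_t}:\max(1,i-w+1)\le t\le i\}$;
> - voter $y_{j_i}$ approves $\{b_{j_t}:\max(1,i-w+1)\le t\le i\}$.

The *pattern* of a set $W$ on $J$ is a pair of binary strings of length $L$. The first records which of $a_{j_1},\dots,a_{j_L}$ belong to $W$, and the second does the same for $b_{j_1},\dots,b_{j_L}$. There are $4^L$ patterns.

We say that $J'$ is a *shift* of $J$ if $J=\{h_0,\dots,h_{L-1}\}$ and $J'=\{h_1,\dots,h_L\}$ for some $h_0<\dots<h_L$. A committee that keeps its pattern under a shift must replace many members.

**Lemma 3.1.** *Let $J'$ be a shift of $J$, and let $W,W'$ be committees of equal size. Suppose that*

1. *the pattern of $W$ on $J$ equals the pattern of $W'$ on $J'$, and it contains at most $L$ ones in total; and*
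2. *among any $w$ voters of $P(J)$ who approve a common candidate, one approves a member of $W$.*

*Then $\delta(W,W')\ge \frac{L}{2(w-1)}-2$.*

If $M$ is large enough, some shift must keep its pattern. Define $\operatorname{tow}_0(t)=t$ and $\operatorname{tow}_{i+1}(t)=2^{\operatorname{tow}_i(t)}$.

**Lemma 3.2 (Erdős and Hajnal, 1968; Linial, 1992).** *Let $L\ge1$ and $M>\operatorname{tow}_{L-1}(t)$. In every coloring of the $L$-element subsets of $[M]$ with $t$ colors, some set has the same color as one of its shifts.*

### 3.2 Lower Bounds

Our first bound makes no assumption on the rule other than JR.

**Theorem 3.3.** *Let $L\ge2$ and $k>\operatorname{tow}_{L-1}(4^L)$. Every rule satisfying JR has robustness level at least $(L-4)/24$ for committee size $k$, even on elections with $2k$ voters and $3k$ candidates. In particular, its level is $\Omega(\log^* k)$.*

For anonymous rules, we obtain a linear bound by allowing the number of candidates to be very large compared to $k$.

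**Theorem 3.4.** *Let $\alpha\ge1$ be an integer. For every $k$, every anonymous rule satisfying $\alpha$-JR has robustness level at least*
$$
\frac{k-8\alpha+4}{16\alpha(2\alpha-1)}.
$$
*In particular, every anonymous JR rule has level at least $(k-4)/16$.*

## 4 PanelCover: A Robust Rule for Ranked Ballots

STV makes a sequence of decisions, each of which affects the vote totals used in the next. Our rule instead solves a single optimization problem. It looks for $k$ fictitious voters whose prefixes reproduce the demands of the real electorate as well as possible, and it elects their first choices.

A *panel* $\Pi$ is a list of $k$ rankings of $C$ with pairwise distinct first choices. These rankings need not have been cast by any voter. Let $\operatorname{top}(\Pi)$ be the set of their first choices, and let $\lambda_\Pi(X)$ be the number of them that have $X$ as a prefix.

A *tie-breaking weight* is a function $p:C\to\mathbb R_{\ge0}$ such that distinct subsets of $C$ have distinct total weights. Unless stated otherwise, we use $p(c)=2^{m-c}$.

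> **PanelCover.** Given demands $d$, the *coverage* of a panel $\Pi$ is
> $$\operatorname{cov}_d(\Pi)=\sum_{\emptyset\ne X\subseteq C}\min\{d(X),\lambda_\Pi(X)\}.$$
> Among the panels of maximum coverage, choose one that maximizes $\sum_{c\in\operatorname{top}(\Pi)}p(c)$. Elect $\operatorname{top}(\Pi)$.

The outcome is unique by the choice of $p$, and we denote it by $W(d,p)$. This definition makes sense for any nonnegative integer function $d$, whether or not it comes from an election. The rule is anonymous, since it uses the ballots only through $d$.

### 4.1 Proportionality

Each set contributes at most its demand to the coverage. Together with Proposition 2.3, this cap implies that an additional panel member is never needed.

**Lemma 4.1.** *Let $d$ be the demands of an election with committee size $k$. For every list $\Pi^+$ of $k+1$ rankings with distinct first choices, there is a panel $\Pi$ with $\lambda_\Pi(X)\ge\min\{d(X),\lambda_{\Pi^+}(X)\}$ for every nonempty $X\subseteq C$.*

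A violation of PSC would let us raise the coverage by adding a ranking, and Lemma 4.1 would then take us back to $k$ rankings at no loss. This gives the following result.

**Theorem 4.2.** *PanelCover satisfies PSC.*

### 4.2 Robustness and Computation

Panels correspond to integer flows through the lattice of subsets of $C$. When one demand changes by one, an optimal flow can be repaired along a single cycle. This cycle may reroute many rankings of the panel, but it alters the set of first choices in at most one place.

**Lemma 4.3.** *Let $d,d'$ be nonnegative integer functions on the nonempty subsets of $C$, and let $p,p'$ be tie-breaking weights. Then $\delta(W(d,p),W(d',p'))\le1$ in each of the following cases:*

1. *$p=p'$, and $d$ and $d'$ differ at only one set, by one;*
2. *$d=d'$, and $p$ and $p'$ differ at only one candidate.*

A swap removes one prefix from a ballot and adds another. Applying the lemma twice yields our main positive result.

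**Theorem 4.4.** *On elections with $n>k$, PanelCover has robustness level at most $2$.*

Although the definition ranges over exponentially many sets and panels, the outcome is easy to compute.

**Proposition 4.5.** *PanelCover can be computed in polynomial time by one minimum-cost flow computation.*

Call a rule *demand-based* if its outcome depends only on $C$, $k$, and $d$. Within this class, Theorem 4.4 cannot be improved.

**Proposition 4.6.** *For every $k\ge2$, every demand-based rule satisfying PSC has robustness level at least $2$, even on elections with $n=2k+1$.*

One may prefer to settle ties between panels using the ballots rather than a fixed order. Let $\beta(c)$ be the Borda score of $c$, that is, the sum over all ballots of the number of candidates ranked below $c$. The weight $p(c)=2^m\beta(c)+2^{m-c}$ favors the committee with the highest total Borda score.

**Proposition 4.7.** *With this weight, PanelCover satisfies PSC and has robustness level at most $4$ on elections with $n>k$.*

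### 4.3 Small Electorates

If $n\le k$, one voter is worth more than one seat, and a swap may change a demand by more than one. We handle this case by letting voters fill the whole seats they are entitled to directly.

> **Extended PanelCover.** Write $k=an+k_0$ with integers $a\ge0$ and $0\le k_0<n$. Start from the outcome of PanelCover for committee size $k_0$, or from the empty set if $k_0=0$. Then run $a$ rounds. In each round, voters $1,\dots,n$ in turn add their highest-ranked unelected candidate.

This rule coincides with PanelCover when $n>k$. When $n\le k$, it uses the order of the voters and need not be anonymous.

**Theorem 4.8.** *Extended PanelCover satisfies PSC, runs in polynomial time, and has robustness level at most $3$ for every committee size.*

## 5 Conclusion

We asked whether a proportional rule can limit the effect of an elementary change to a constant number of seats. With ranked ballots it can, so the cascades seen under STV are not a consequence of Droop proportionality. With approval ballots it cannot, even under justified representation.

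Some finer questions remain. We do not know whether a PSC rule that is not demand-based can have level $1$. Our guarantee is per swap, and it gives no constant bound when an entire ballot is replaced or lost. Lastly, our approval lower bounds use only $2k$ voters. It would be interesting to determine what is possible when the electorate is much larger than the committee.

# Appendix

## A Omitted Proofs from Section 2

### A.1 Proof of Proposition 2.3

The prefixes of one ballot are nested, so distinct members of $\mathcal A$ have disjoint sets of supporters. If all demands on $\mathcal A$ are zero, there is nothing to prove. Otherwise, summing $s(X)>d(X)\,n/(k+1)$ over the members with positive demand gives
$$
n\ge\sum_{X\in\mathcal A}s(X)>\frac{n}{k+1}\sum_{X\in\mathcal A}d(X).
$$
The last sum is an integer smaller than $k+1$. ∎

## B Omitted Proofs from Section 3

### B.1 Proof of Lemma 3.1

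**Runs of zeros are short.** Write $J=\{j_1<\dots<j_L\}$. Suppose that the first string is zero in the $2w-1$ positions $t,\dots,t+2w-2$. Candidate $a_{j_{t+w-1}}$ is approved by the $w$ voters $x_{j_i}$ with $t+w-1\le i\le t+2w-2$. These voters approve only candidates in positions $t,\dots,t+2w-2$, none of which is in $W$. This contradicts condition 2. The same argument applies to the second string. Hence every run of zeros has length at most $2w-2$.

**There are many switches.** A *switch* is a pair of consecutive positions of one string that hold different bits. The two strings contain at least $L$ zeros in total, and hence at least $L/(2w-2)$ maximal runs of zeros. Each of the two ends of such a run is either a switch or one of the four ends of the strings. Each switch borders exactly one run of zeros. There are therefore at least $L/(w-1)-4$ switches.

**Each switch changes a candidate's status.** Write $J=\{h_0,\dots,h_{L-1}\}$ and $J'=\{h_1,\dots,h_L\}$. For $1\le i\le L-1$, the index $h_i$ has position $i+1$ in $J$ and position $i$ in $J'$. Since the patterns agree, a switch at positions $i,i+1$ of the first string means that $a_{h_i}$ lies in exactly one of $W$ and $W'$. The same holds for the second string and $b_{h_i}$. Thus $2\delta(W,W')\ge L/(w-1)-4$. ∎

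### B.2 Proof of Lemma 3.2

Call a coloring *proper* if no set has the same color as one of its shifts. We show by induction on $L$ that a proper coloring with $t$ colors requires $M\le\operatorname{tow}_{L-1}(t)$.

For $L=1$, all singletons must have different colors, so $M\le t$.

Let $L\ge2$ and let $\chi$ be proper. Color each $(L-1)$-element set $K$ by
$$
\chi'(K)=\{\chi(K\cup\{h\}) : \max K<h\le M\}.
$$
This uses at most $2^t$ colors. Consider $h_0<\dots<h_{L-1}$ and $J=\{h_0,\dots,h_{L-1}\}$. The color $\chi(J)$ belongs to $\chi'(\{h_0,\dots,h_{L-2}\})$. It does not belong to $\chi'(\{h_1,\dots,h_{L-1}\})$, because that set consists of colors of shifts of $J$. Hence $\chi'$ is proper, and $M\le\operatorname{tow}_{L-2}(2^t)=\operatorname{tow}_{L-1}(t)$. ∎

### B.3 Proof of Theorem 3.3

We first record how line profiles change under a shift, for any $w$. Let $J=\{h_0,\dots,h_{L-1}\}$ and $J'=\{h_1,\dots,h_L\}$. The $x$-voters of $P(J)$ and $P(J')$ differ in exactly three ways:

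- **(a)** voter $x_{h_0}$, who approves one candidate, occurs only in $P(J)$;
- **(b)** each of the $w-1$ voters $x_{h_1},\dots,x_{h_{w-1}}$ approves $a_{h_0}$ in $P(J)$ but not in $P(J')$;
- **(c)** voter $x_{h_L}$, who approves $w$ candidates, occurs only in $P(J')$.

The $y$-voters differ in the same ways. Whenever we transform one ballot into another, we make additions before removals, so that ballots remain nonempty.

Now let $\phi$ satisfy JR. Take $w=2$ and $M=k$. The candidates are $a_j,b_j,c_j$ and the voters are $x_j,y_j$, for $j\in[k]$. For an $L$-element set $J\subseteq[k]$, define the election $E(J)$ as follows. Voters with index in $J$ vote as in $P(J)$. For $j\notin J$, both $x_j$ and $y_j$ approve only $c_j$.

Since $n/k=2$, JR forces $c_j\in\phi(E(J))$ for all $k-L$ indices $j\notin J$. The pattern of $\phi(E(J))$ on $J$ therefore contains at most $L$ ones. JR also gives condition 2 of Lemma 3.1.

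Color each $J$ by this pattern. By Lemma 3.2, some $J$ has a shift $J'$ of the same color. Lemma 3.1 then gives
$$
\delta\big(\phi(E(J)),\phi(E(J'))\big)\ge L/2-2.
$$

To pass from $E(J)$ to $E(J')$, we need two elementary changes for $x_{h_0}$, one for $x_{h_1}$, and three for $x_{h_L}$. The $y$-voters need six more. By the triangle inequality, one of these twelve changes replaces at least $(L-4)/24$ winners.

Finally, $\operatorname{tow}_{L-1}(4^L)=\operatorname{tow}_L(2L)$ has iterated logarithm $L+\log^*(2L)=O(L)$. We may thus take $L=\Omega(\log^*k)$. ∎

### B.4 Proof of Theorem 3.4

Let $\phi$ be anonymous and satisfy $\alpha$-JR. Set $w=2\alpha$, $L=k$, and $M=\operatorname{tow}_{k-1}(4^k)+1$. We may assume that $k>4(w-1)$, since otherwise the claimed bound is not positive. In particular, $L\ge w$.

The candidates are $a_j,b_j$ for $j\in[M]$. For each $k$-element set $J\subseteq[M]$, let $E(J)$ consist of the $2k$ ballots of $P(J)$, with committee size $k$. By anonymity, $\phi(E(J))$ does not depend on which voter casts which ballot.

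The pattern of $\phi(E(J))$ on $J$ contains at most $k=L$ ones. Since $\alpha n/k=w$, condition 2 of Lemma 3.1 holds. Lemmas 3.2 and 3.1 therefore give a set $J$ and a shift $J'$ with
$$
\delta\big(\phi(E(J)),\phi(E(J'))\big)\ge\frac{k}{2(w-1)}-2.
$$

Consider the differences (a)–(c) from Appendix B.3. We turn the ballot in (a) into the ballot in (c) using $w+1$ elementary changes, and make the $w-1$ removals in (b). We do the same for the $y$-voters. After $4w$ changes in total, we have the ballots of $E(J')$. One of these changes replaces at least
$$
\frac1{4w}\left(\frac{k}{2(w-1)}-2\right)=\frac{k-8\alpha+4}{16\alpha(2\alpha-1)}
$$
winners. ∎

## C Omitted Proofs from Section 4

### C.1 Panels as Flows

Define an acyclic network $D$ with a source $\sigma$ and two vertices $X^-,X^+$ for each nonempty $X\subseteq C$. The sink is $\tau=C^+$. There are three kinds of arcs:

- a *source arc* $e_c$ from $\sigma$ to $\{c\}^-$, for each $c\in C$;
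- a *set arc* $e_X$ from $X^-$ to $X^+$, for each nonempty $X$;
- an arc from $X^+$ to $(X\cup\{c\})^-$, for each nonempty $X$ and each $c\notin X$.

Paths from $\sigma$ to $\tau$ correspond bijectively to rankings. The path of a ranking uses $e_c$ exactly when $c$ is its first choice, and it uses $e_X$ exactly when $X$ is one of its prefixes.

Call a nonnegative integer $\sigma$–$\tau$ flow *feasible* if it has value $k$ and sends at most one unit along each source arc. Adding up the paths of a panel $\Pi$ gives a feasible flow $f$ with
$$
f(e_X)=\lambda_\Pi(X)\quad\text{and}\quad\operatorname{top}(\Pi)=\{c:f(e_c)=1\}.
$$
Conversely, since $D$ is acyclic, every feasible flow decomposes into $k$ paths, and these form a panel.

For any $B>\sum_{c\in C}p(c)$, let
$$
\Phi(f)=B\sum_{X}\min\{d(X),f(e_X)\}+\sum_{c\in C}p(c)f(e_c).\tag{1}
$$
Coverage is an integer, so maximizing $\Phi$ maximizes coverage first and weight second. Hence every feasible flow $f$ that maximizes $\Phi$ satisfies $\{c:f(e_c)=1\}=W(d,p)$.

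### C.2 Proof of Lemma 4.1

Let $f$ be the flow of $\Pi^+$. It has value $k+1$ and sends at most one unit along each source arc. Set $b(e_X)=\min\{d(X),f(e_X)\}$ on set arcs, and $b(e)=0$ on all other arcs. Then $f\ge b\ge0$. It suffices to find a feasible flow $f'\ge b$.

Form an auxiliary digraph on the vertices of $D$. For each arc $e=(u,v)$ of $D$, include the *backward* arc $(v,u)$. If $f(e)>b(e)$, also include the *forward* arc $(u,v)$. Let $R$ be the set of vertices reachable from $\sigma$ in this digraph.

**The sink lies in $R$.** Suppose not. Because of the backward arcs, no arc of $D$ enters $R$. Every arc $e$ of $D$ that leaves $R$ has $f(e)=b(e)$. Evaluating the flow across this cut gives
$$
k+1=\sum_{e\text{ leaves }R}b(e)\le\sum_{X\in\mathcal A}d(X),
\qquad\text{where }\mathcal A=\{X:X^-\in R,\ X^+\notin R\}.
$$
If $X\subsetneq Y$, then $D$ contains a path from $X^+$ to $Y^-$. Since no arc enters $R$, it follows that $Y^-\in R$ implies $X^+\in R$. Thus $\mathcal A$ is an antichain, which contradicts Proposition 2.3.

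**Reducing the flow.** Take a simple path from $\sigma$ to $\tau$ in the auxiliary digraph. Decrease $f$ by one on the arcs it traverses forward, and increase $f$ by one on the arcs it traverses backward. The result $f'$ is an integer flow of value $k$ with $f'\ge b$. The path never returns to $\sigma$, so no source arc is increased. Hence $f'$ is feasible. ∎

### C.3 Proof of Theorem 4.2

Let $\Pi$ be a panel of maximum coverage, and let $W=\operatorname{top}(\Pi)$. The rankings of $\Pi$ that have a prefix $X$ have distinct first choices, all of which lie in $X$. Hence $\lambda_\Pi(X)\le|W\cap X|$ for every $X$.

Suppose that $|W\cap X|<\min\{d(X),|X|\}$ for some $X$. Then $\lambda_\Pi(X)<d(X)$, and there is a candidate $c\in X\setminus W$. Obtain $\Pi^+$ by adding to $\Pi$ a ranking that starts with $c$ and has $X$ as a prefix. The first choices in $\Pi^+$ are distinct.

Lemma 4.1 gives a panel $\Pi'$ with
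$$
\operatorname{cov}_d(\Pi')\ge\sum_Y\min\{d(Y),\lambda_{\Pi^+}(Y)\}\ge\operatorname{cov}_d(\Pi)+1.
$$
The second inequality holds because adding a ranking decreases no term and increases the term for $Y=X$. This contradicts the choice of $\Pi$. Note that the argument applies to every tie-breaking weight. ∎

### C.4 Proof of Lemma 4.3

Let $\Phi$ and $\Phi'$ be the objectives (1) for $(d,p)$ and $(d',p')$, with a common, sufficiently large $B$. Each is a sum of concave functions of the flows on individual arcs.

In both cases, $\Phi'(f)-\Phi(f)=h(f(e^*))$ for a single arc $e^*$ and some function $h$:

- In case 1, we may assume by symmetry that $d'(X)=d(X)+1$. Then $e^*=e_X$, and $h(x)$ equals $0$ for $x\le d(X)$ and $B$ for $x\ge d(X)+1$.
- In case 2, $e^*$ is a source arc, whose flow is $0$ or $1$.

Thus, on the possible values of the flow on $e^*$, the function $h$ changes across at most one step $\{x,x+1\}$.

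Choose feasible flows $f$ maximizing $\Phi$ and $f'$ maximizing $\Phi'$ such that $\sum_e|f'(e)-f(e)|$ is as small as possible. Both flows have value $k$, so $f'-f$ is an integer circulation. By reversing the arcs on which it is negative and repeatedly removing directed cycles, we can write
$$
f'-f=z_1+\dots+z_r.
$$
Here each $z_i$ is the signed incidence vector of a simple cycle, and it has the same sign as $f'-f$ on every arc it uses.

Let $z$ be any of these cycles. The flows $f+z$ and $f'-z$ lie between $f$ and $f'$ on every arc, so they are feasible. Applying concavity arc by arc gives
$$
\Psi(f+z)+\Psi(f'-z)\ge\Psi(f)+\Psi(f')\qquad\text{for }\Psi\in\{\Phi,\Phi'\}.\tag{2}
$$

**There is at most one cycle.** Suppose that $r\ge2$. We claim that one of the cycles $z$ satisfies
$$
\text{(A)}\quad h\big((f'-z)(e^*)\big)=h\big(f'(e^*)\big)
\qquad\text{or}\qquad
\text{(B)}\quad h\big((f+z)(e^*)\big)=h\big(f(e^*)\big).
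$$
If some cycle avoids $e^*$, it satisfies both. Otherwise $|f'(e^*)-f(e^*)|=r\ge2$. For any of the cycles, (A) and (B) then concern two different steps, and $h$ changes across at most one of them. This proves the claim.

Suppose that (A) holds. Since $\Phi(f+z)\le\Phi(f)$, inequality (2) gives $\Phi(f'-z)\ge\Phi(f')$. By (A), we also have $\Phi'(f'-z)\ge\Phi'(f')$. So $f'-z$ maximizes $\Phi'$ and is closer to $f$ than $f'$ is, a contradiction.

Suppose that (B) holds. Since $\Phi'(f'-z)\le\Phi'(f')$, inequality (2) gives $\Phi'(f+z)\ge\Phi'(f)$. By (B), we also have $\Phi(f+z)\ge\Phi(f)$. So $f+z$ maximizes $\Phi$ and is closer to $f'$ than $f$ is, again a contradiction.

**One cycle replaces at most one winner.** We have shown that $r\le1$. A simple cycle uses at most two arcs at $\sigma$. Hence $f$ and $f'$ differ on at most two source arcs, and $\delta(W(d,p),W(d',p'))\le1$. ∎

### C.5 Proof of Theorem 4.4

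Suppose that a voter ranks $c$ immediately above $c'$ and swaps them. Let $Q$ be the set of candidates she ranks above both. Then $s(Q\cup\{c\})$ decreases by one, $s(Q\cup\{c'\})$ increases by one, and no other value of $s$ changes.

The demands for $t$ and $t+1$ supporters differ by the number of positive integers $\ell$ with $t\le\ell n/(k+1)<t+1$. Since $n/(k+1)\ge1$, there is at most one such $\ell$. Thus at most two demands change, each by one. We make these changes one after the other and apply Lemma 4.3 to each. The result follows from the triangle inequality. ∎

### C.6 Proof of Proposition 4.5

Let $\mathcal F$ consist of the singletons, the set $C$, and all sets of positive demand. Every set of positive demand is a prefix of some ballot, so $|\mathcal F|\le nm+m+1$.

Build a network like $D$ on the sets in $\mathcal F$ only. Each source arc $e_c$ has capacity $1$ and profit $p(c)$. There is an arc from $X^+$ to $Y^-$, of capacity $k$ and profit $0$, whenever $X\subsetneq Y$. Each set arc is replaced by two parallel arcs: one of capacity $d(X)$ and profit $B=2^m$, and one of capacity $k$ and profit $0$.

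Restricting the rankings of a panel to their prefixes in $\mathcal F$ gives a flow of value $k$ whose profit equals (1). Conversely, an integer flow of value $k$ decomposes into $k$ chains of sets that start at distinct singletons. Extending these chains to rankings gives a panel with the same first choices, whose objective is at least the profit of the flow.

Hence an integer flow of value $k$ and maximum profit uses exactly the source arcs of $W(d,p)$. The network has polynomial size and its profits have $O(m)$ bits, so such a flow can be found in polynomial time. ∎

### C.7 Proof of Proposition 4.6

The candidates are $z$ and $a_j,b_j$ for $j\in[k]$. For each $j$, there are two fixed voters, whose ballots begin with $a_j\succ b_j\succ z$ and $b_j\succ a_j\succ z$. One further voter ranks $z$ last and the other candidates in any order. Then $n=2k+1$ and $5/3\le n/(k+1)<2$. A set has demand $0$ if it has at most one supporter, and demand $1$ if it has two or three.

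Every proper prefix of the last voter avoids $z$. Among the sets that avoid $z$, each singleton has one fixed supporter, each pair $\{a_j,b_j\}$ has two, and all others have none. Hence the demands depend only on the last voter's first choice $y$. Let $W_y$ be the corresponding outcome of a demand-based PSC rule. By PSC, $W_y$ contains $y$ and a member of each of the $k$ pairs. It therefore contains exactly one member of each pair.

Suppose that the rule has level at most $1$. For distinct $y,y'\ne z$, the last voter can rank $y$ first and $y'$ second and then swap them. So $\delta(W_y,W_{y'})\le1$.

The committees $W_{a_1}$ and $W_{b_1}$ differ on the first pair, so they agree on the second. Let $y$ be the member of the second pair that neither contains. Then $W_y$ differs from both of them on the second pair, and from one of them on the first pair. It is at distance at least $2$ from that committee, a contradiction. ∎

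### C.8 Proof of Proposition 4.7

For any nonnegative integers $\beta(c)$, the weights $2^m\beta(c)+2^{m-c}$ have distinct subset sums modulo $2^m$. They are therefore tie-breaking weights, and PSC follows from Appendix C.3.

A swap changes at most two demands by one each, as in Appendix C.5, and it changes the Borda scores of two candidates. We make these changes one at a time and apply Lemma 4.3 at most four times. ∎

### C.9 Proof of Theorem 4.8

The running time follows from Proposition 4.5. Let $W_0$ be the starting set and $W$ the final committee. Let $d_0$ denote the demands for committee size $k_0$, which are all zero if $k_0=0$.

**The rule satisfies PSC.** If $s(X)>0$, then
$$
d(X)=\left\lceil\frac{s(X)(k+1)}{n}\right\rceil-1=a\,s(X)+\left\lceil\frac{s(X)(k_0+1)}{n}\right\rceil-1=a\,s(X)+d_0(X).
$$
The identity $d(X)=a\,s(X)+d_0(X)$ also holds if $s(X)=0$.

Suppose that $X\not\subseteq W$. Then $X\not\subseteq W_0$, so $|W_0\cap X|\ge d_0(X)$ by Theorem 4.2. Moreover, $X$ contains an unelected candidate throughout the rounds. Each supporter of $X$ therefore makes all $a$ of her picks inside $X$. Hence $|W\cap X|\ge d_0(X)+a\,s(X)=d(X)$.

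**Picks by the same ranking do not increase the distance.** Let $A,A'$ have equal size. Let $x$ and $x'$ be the best candidates outside $A$ and outside $A'$, respectively, according to the same ranking. If $x=x'$, adding this candidate to both sets leaves their distance unchanged. Otherwise, assume by symmetry that $x$ is ranked above $x'$. Then $x\in A'$, so
$$
(A\cup\{x\})\setminus(A'\cup\{x'\})\subseteq A\setminus A'.
$$

**From the same starting set, a swap replaces at most one winner.** Suppose that voter $i$ swaps the adjacent candidates $c$ and $c'$. The two runs of the rounds agree until, possibly, voter $i$ picks $c$ in one run and $c'$ in the other. At this point the elected sets are at distance $1$. From then on, one of $c,c'$ is already elected in each run, so their relative order affects neither run. We may thus treat both runs as using the same rankings, and the distance does not increase.

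**The rule has level at most $3$.** Since $k_0<n$, Theorem 4.4 shows that a swap replaces at most two members of $W_0$. With the rankings used in the rounds held fixed, this replaces at most two members of $W$. Applying the swap in the rounds as well replaces at most one more. ∎
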